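\documentclass[pra,a4paper,amsmath,amssymb]{revtex4}
\begin{document}

\title{Optimal Phase Sensitivity From $k$-th Order Correlations of Interfering Bose-Condensed Clouds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how precisely the relative phase of two Bose-Einstein condensates can be inferred from the
position correlation functions of their interference pattern, up to a given order $k$. For $N$ atoms and
$m\gg1$ repetitions, we prove that the smallest variance over all two-mode states and all weightings of the
correlations is $\Delta^2\theta\sim1/(mN^{4/3}k^{2/3})$. The upper and lower bounds match up to absolute
constants for every $1\le k\le N$. The optimum is reached with a superposition of two squeezed states and a
polynomial in a single collective coordinate. This improves the known $N^{-4/3}$ scaling whenever $k$ grows
with $N$. It also shows that no fixed order can improve that scaling, and that Heisenberg scaling requires an
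order proportional to $N$.
\end{abstract}

\maketitle

{\it Introduction}.
Two Bose-Einstein condensates released from a double-well trap form fringes whose position records their
relative phase $\theta$ \cite{shin}. This readout is attractive because it needs no beam splitter. With $N$
entangled atoms and $m$ repetitions, the variance of $\theta$ can in principle be lowered from the shot-noise
value $1/(mN)$ to the Heisenberg limit $1/(mN^2)$ \cite{rmp}. In the fringes, however, much of the information
is stored in correlations among many atoms, and these become harder to calibrate as their order $k$ grows.

Chwede\'nczuk, Piazza and Smerzi \cite{cps,cps2} showed that the order $k=N$ saturates the quantum Fisher
information. Treating $k$-tuples of atoms as independent samples, they also concluded that $k\gtrsim\sqrt N$
is needed to beat the shot noise. Chwede\'nczuk, Hyllus, Piazza and Smerzi \cite{chps} later included the
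correlations between the samples. They found that the density alone, $k=1$, gives
$\Delta^2\theta\simeq2/(mN^{4/3})$ with Gaussian phase-squeezed states. To our knowledge, no better scaling has
been established at intermediate orders, and it was not known whether other states or a few more orders would
provide one. Hierarchies of moment-based sensitivities have been studied for other readouts \cite{gsp}. With
freely chosen spin observables, low orders already give Heisenberg scaling \cite{chps,rank}, whereas with
random Pauli measurements no order beats the shot-noise scaling \cite{shadow}.

Here we solve the problem for the interference pattern at all orders. We first construct a state and an
observable of order $k$ with $\Delta^2\theta\le C/(mN^{4/3}k^{2/3})$. We then show that no state and no
observable of that order can do better by more than a constant factor.

{\it The model}.
We use the two-mode, far-field model of Ref.~\cite{cps} with ideal detection. The mode functions are
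$\psi_{a/b}(x)=\tilde\psi(x)e^{\pm i\kappa x/2}$, with a common envelope $\tilde\psi$. Only the position within
a fringe, $\varphi=\kappa x$ mod $2\pi$, carries information \cite{nota_env}. We therefore take the modes to be
$e^{\pm i\varphi/2}$ on $(-\pi,\pi)$, with measure $d\varphi/2\pi$. A pure state is a symmetric function
$\Psi(\varphi_1\ldots\varphi_N)$ which, in each variable, is a combination of the two modes. The collective spin
is $\hat{\vec J}=\frac12\sum_i\vec\sigma_i$, with $\hat J_z=-i\sum_i\partial_i$. The phase imprint
$e^{-i\theta\hat J_z}$ translates all positions by $\theta$, so we may work at $\theta=0$.

We say that an observable has {\it order} $k$ if
\begin{equation}\label{order}
  f=\sum_{|A|\le k}f_A(\varphi_i,\ i\in A),
\end{equation}
where $A$ runs over subsets of the atoms and the $f_A$ are square integrable. The averages of such observables
are the linear functionals of the $k$-th order correlation function $G_k$. For real $f$ and $m\gg1$, estimating
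$\theta$ from the sample mean gives
\begin{equation}\label{sens}
  \Delta^2\theta=\frac{\Delta^2f}{mS^2},\qquad
  S(f,\Psi)=\partial_\theta\langle f\rangle
  =-2\,\mathrm{Re}\sum_i\langle f\Psi|\partial_i\Psi\rangle
  =2\,\mathrm{Im}\langle f\Psi|\hat J_z\Psi\rangle .
\end{equation}
The variance $\Delta^2f$ includes all correlations within a shot. After linearization, Eq.~(\ref{sens}) also
describes every estimator that depends smoothly on such sample means, for example a least-squares fit of $G_k$
or a likelihood built from $G_k$ \cite{chps}. Symmetrizing $f$ preserves $S$ and does not increase the
variance, so we take $f$ symmetric.

Let $\Gamma_k(N)$ be the smallest number such that
\begin{equation}\label{gamma}
  |S(f,\Psi)|\le\Gamma_k(N)\,\|f\Psi\|\,\|\Psi\|
\end{equation}
for all $N$-atom states and all real $f$ of order $k$. Constants can be subtracted from $f$, so the optimal
variance is $1/(m\Gamma_k^2)$. Mixed states do no better, by the Cauchy-Schwarz inequality. We will prove that
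\begin{equation}\label{main}
  c\,N^{4/3}k^{2/3}\le\Gamma_k^2(N)\le C\,N^{4/3}k^{2/3},\qquad 1\le k\le N .
\end{equation}
Throughout, $c$ and $C$ are positive absolute constants whose values may change from line to line.

Two elementary facts will be used repeatedly. First, $\Gamma_k(N)\le N$, because $\|\hat J_z\Psi\|\le N\|\Psi\|/2$.
Second, each term of Eq.~(\ref{order}) acts on at most $k$ atoms. It therefore changes each mode population by
at most $k$, and removes at most $k$ atoms from the two modes. If $P_i$ projects atom $i$ onto the two modes and
$Q_i=1-P_i$, then
\begin{equation}\label{leak}
  \sum_i\|Q_if\Psi\|^2\le k\,\|f\Psi\|^2 .
\end{equation}

{\it Estimation via a collective phase}.
It is convenient to use the basis $|+\rangle=\sqrt2\cos\frac\varphi2$, $|-\rangle=\sqrt2\sin\frac\varphi2$. The
Pauli matrix $\sigma\equiv\sigma_y$ exchanges these states, and $\hat J_x=\frac N2-\hat n_-$, where $\hat n_-$
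counts the atoms in $|-\rangle$. Let $\epsilon$ be a small absolute constant, fixed below. For
$N^{-1/3}\le r\le\epsilon$ we set
\begin{equation*}
  \gamma=\arctan r,\qquad K=Nr^3\ge1,\qquad \tau^2=\frac{\epsilon}{Nr},
\end{equation*}
so that $N^{-1/2}\le\tau\le1$. We take a normalized phase-squeezed state $\chi$, tilt it towards either well,
and superpose the two results:
\begin{equation}\label{state}
  \chi\propto e^{-2\tau^2\hat J_y^2}|+\rangle^{\otimes N},\qquad
  \chi_\pm=e^{\pm2i\gamma\hat J_y}\chi,\qquad
  \Psi_{in}=e^{-i\vartheta}\chi_++\chi_- .
\end{equation}
This is a squeezed version of the spin cat states of Ref.~\cite{cat}. We leave it unnormalized and note that
$\|\Psi_{in}\|\le2$. From each shot we compute the collective phase
\begin{equation}\label{Theta}
  \Theta=\sum_{i=1}^Ng(\varphi_i),\qquad g(\varphi)=2\arctan\left(r\tan\frac\varphi2\right).
\end{equation}
Like the center of mass used in Ref.~\cite{cps}, it is a single number, but it is most sensitive to the atoms
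near the dark fringe.

We need one estimate on $\chi$. For $\mu=1/(4N\tau^2)=r/(4\epsilon)$ and any real $b$,
\begin{equation}\label{gauss}
  \big\|e^{\mu\hat n_-/2}e^{b\hat J_y}\chi\big\|^2\le C\,e^{b^2/4\tau^2},
\end{equation}
with $C$ independent of $\epsilon$. To prove it, complete the square and write
$e^{b\hat J_y-2\tau^2\hat J_y^2}$ as $e^{b^2/8\tau^2}$ times the average of
$e^{2i\beta(\hat J_y-b/4\tau^2)}$ over a centered Gaussian $\beta$ of variance $\tau^2$. The squared norm then
involves two such variables. Their combinations $u=\beta-\beta'$ and $v=\beta+\beta'$ are independent and have
variance $2\tau^2$. Since $e^\mu-1\le2\mu$, the matrix element of $e^{\mu\hat n_-}$ between the two coherent
states obeys
\begin{equation*}
  \big|\cos u+(e^\mu-1)\sin\beta\sin\beta'\big|^N\le
  \exp\left[-N(1-|\cos u|)+\frac{u^2+v^2}{8\tau^2}\right].
\end{equation*}
The average over $v$ gives $\sqrt2$. The average over $u$ is at most $C/(\tau\sqrt N)$, because each period of
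$e^{-N(1-|\cos u|)}$ has integral at most $C/\sqrt N$ and the remaining Gaussian has width $2\tau\le2$.
Finally, $\hat J_y$ is binomial in $|+\rangle^{\otimes N}$, so the squared normalization of $\chi$ is
$\langle e^{-4\tau^2\hat J_y^2}\rangle\ge c/(\tau\sqrt N)$. This proves Eq.~(\ref{gauss}). For $b=0$ it gives
$\langle\hat n_-\rangle_\chi\le C\epsilon/r$.

Next we show that $e^{i\Theta}$ maps one branch onto the other. With $t=\tan\frac\varphi2$ we have
$e^{ig}=(1+irt)/(1-irt)$, and hence $e^{ig}e^{-i\gamma\sigma}|+\rangle=e^{i\gamma\sigma}|+\rangle$. The
$2\times2$ contraction $T=e^{-i\gamma\sigma}Pe^{ig}Pe^{-i\gamma\sigma}$ thus fixes $|+\rangle$, so it is
diagonal, $T=\mathrm{diag}(1,T_-)$. The $++$, $+-$ and $--$ matrix elements of a function of $\varphi$ are its
integrals against $1$, $t$ and $t^2$, with weight $\frac2\pi(1+t^2)^{-2}dt$. As $g$ is odd and
$|g|\le\min(\pi,2r|t|)$, we find $T_-=1+O(r)$. Using $|1-T_-^j|\le j|1-T_-|$ we obtain
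\begin{equation}\label{map}
  \|e^{i\Theta}\chi_--\chi_+\|^2=2-2\,\mathrm{Re}\langle T_-^{\hat n_-}\rangle_\chi
  \le Cr\langle\hat n_-\rangle_\chi\le C\epsilon .
\end{equation}

The two branches have nearly sharp and opposite population imbalances. Indeed,
$e^{\mp2i\gamma\hat J_y}\hat J_ze^{\pm2i\gamma\hat J_y}=\hat J_z\cos2\gamma\pm\hat J_x\sin2\gamma$. In the
state $\chi$ we have $\langle\hat n_-^2\rangle\le N\langle\hat n_-\rangle$, and the fixed length of the spin
gives $\langle\hat J_z^2\rangle\le\frac N2+N\langle\hat n_-\rangle$. Setting $M=\frac N2\sin2\gamma\ge Nr/2$,
we get
\begin{equation}\label{imb}
  \|(\hat J_z\mp M)\chi_\pm\|\le C\sqrt{N\epsilon/r}\le CM\sqrt\epsilon ,
\end{equation}
where the last step uses $K\ge1$.

Let $\Theta'=\Theta-\vartheta$. By Eqs.~(\ref{map}) and (\ref{imb}), the vectors $\Psi_{in}$ and
$\hat J_z\Psi_{in}/M$ equal $(e^{i\Theta'}+1)\chi_-$ and $(e^{i\Theta'}-1)\chi_-$, respectively, up to errors of
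norm $C\sqrt\epsilon$. We choose $\vartheta\in\{0,\frac\pi2\}$ so that
$\langle\sin^2\Theta'\rangle_{\chi_-}\ge\frac12$. Equation (\ref{sens}) then gives, for small $\epsilon$,
\begin{equation}\label{slope}
  S(\sin\Theta',\Psi_{in})=M\left[4\langle\sin^2\Theta'\rangle_{\chi_-}+O(\sqrt\epsilon)\right]\ge M .
\end{equation}
The bounded observable $\sin\Theta'$ therefore yields $\Delta^2\theta\le C/(mN^2r^2)$. It has order $N$, but we
now show that a polynomial of degree about $K=Nr^3$ performs equally well.

{\it Estimation via the $k$-th order correlation function}.
The required degree is set by the fluctuations of $\Theta$. We bound them through
$\langle e^{\lambda\Theta}\rangle=\langle V^{\otimes N}\rangle$, where $V=Pe^{\lambda g}P$ and $\lambda=\pm4$.
With $b=2\lambda r$,
\begin{equation*}
  \cosh\lambda g=1+\tfrac12b^2t^2+O\big(\min(r^2t^2,r^4t^4)\big),\qquad
  \sinh\lambda g=bt+O\big(\min(r|t|,r^3|t|^3)\big),
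\end{equation*}
and also $\cosh\lambda g=1+O(\min(1,r^2t^2))$. Splitting the three integrals over $t$ at $|t|=1/r$, we obtain
\begin{equation*}
  V=e^{b\sigma}+\begin{pmatrix}O(r^3)&O(r^2)\\O(r^2)&O(r)\end{pmatrix}.
\end{equation*}
The remainder keeps this form when multiplied on either side by $e^{\xi\sigma}$ with complex $\xi=O(r)$.
Moreover, a Hermitian matrix of this form is at most $C\,\mathrm{diag}(r^3,r)$. Hence, for
$\gamma'\in\{0,\pm\gamma\}$,
\begin{equation*}
  0\le e^{-i\gamma'\sigma}Ve^{i\gamma'\sigma}\le
  e^{b\sigma/2}\,\mathrm{diag}\big(e^{Cr^3},e^{Cr}\big)\,e^{b\sigma/2}.
\end{equation*}
Inequalities between positive matrices survive tensor powers. We now fix $\epsilon$ small enough that
Eq.~(\ref{slope}) holds and $Cr\le\mu$ in the last display. Since $b^2/4\tau^2=16K/\epsilon$,
Eq.~(\ref{gauss}) gives
\begin{equation}\label{mgf}
  \langle e^{\pm4\Theta}\rangle\le e^{C_1K}\qquad\text{in each of the states }\chi,\ \chi_+,\ \chi_- ,
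\end{equation}
with an absolute constant $C_1$.

Let $f$ be the Taylor polynomial of degree $k$ of $\sin(\Theta-\vartheta)$ about $\Theta=0$. It has order $k$,
and
\begin{equation*}
  |f-\sin\Theta'|\le\frac{|\Theta|^{k+1}}{(k+1)!}\le2^{-k-1}e^{2|\Theta|}.
\end{equation*}
We choose $K=c_0k$ with $c_0=\min(\epsilon^3,\ln2/C_1)$. This is allowed for all $1/c_0\le k\le N$.
Equation (\ref{mgf}) gives $\|(f-\sin\Theta')\Psi_{in}\|\le C2^{-k/2}$, while
$\|\hat J_z\Psi_{in}\|\le CM$. Once $k$ exceeds an absolute constant $k_0$, Eqs.~(\ref{sens}) and
(\ref{slope}) therefore give $S(f,\Psi_{in})\ge M/2$ and $\|f\Psi_{in}\|\le3$. Consequently
\begin{equation}\label{lower}
  \Gamma_k^2(N)\ge cN^2r^2\ge c\,N^{4/3}k^{2/3}.
\end{equation}

For $k\le k_0$ it suffices to recover the scaling of Ref.~\cite{chps}. We take $K=1$, the state $\chi$, and
$f=\Theta$. Then $\|\Theta\chi\|\le C$ by Eq.~(\ref{mgf}). Since $PgP=[2r+O(r^2)]\sigma$, the slope is
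$[4r+O(r^2)]\langle\hat J_x\rangle\ge cN^{2/3}$ for large $N$. The finitely many remaining values of $N$ are
covered by the coherent state with $f=\sum_i\sin\varphi_i$, which gives $\Gamma_1^2\ge N/2$.

Thus Eq.~(\ref{lower}), our first result, holds for all $k$. It exceeds the value of Ref.~\cite{chps} by a factor
of order $k^{2/3}$. It also exceeds $Nk$, the most that the independent-sample formula of Ref.~\cite{cps}
allows, by a factor of order $(N/k)^{1/3}$. We now show that it cannot be improved.

{\it Bound for imbalanced clouds}.
We start with states of $n$ atoms in which one well is definitely less populated than the other. Suppose that
\begin{equation}\label{hyp}
  0<s\le1,\qquad s^4\ge2^{11}\frac kn,\qquad
  \Psi\text{ has at most }(1-s)\frac n2-k\text{ atoms in mode }b.
\end{equation}
The case of mode $a$ follows by reflection. We expand in the coordinate of the first atom,
$\Psi=\Psi_ae^{i\varphi_1/2}+\Psi_be^{-i\varphi_1/2}$ and $f=\sum_qf_qe^{iq\varphi_1}$. For $q\ne0$ the
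function $f_q$ has order $k-1$. We claim that every symmetric $f$ of order $k$, real or complex, obeys
\begin{equation}\label{infl}
  \sum_{q\ne0}\|f_q\Psi\|^2\le\Lambda\|f\Psi\|^2,\qquad\Lambda=\frac{64k}{s^2n}.
\end{equation}

The proof is by induction on $k$, the case $k=0$ being trivial. Both $\Psi_a$ and $\Psi_b$ satisfy
Eq.~(\ref{hyp}) with $(n,k)$ replaced by $(n-1,k-1)$, and this replacement does not increase $\Lambda$. Let $h$
be a symmetric function of order $k-1$ of the atoms $2\ldots n$, and put $X=h\Psi_a$, $Y=h\Psi_b$. The
components of $X$ and $Y$ with atom 2 in mode $b$ and $a$, respectively, are
\begin{equation*}
  X_b=h_0\Psi_{ab}+h_{-1}\Psi_{aa},\qquad Y_a=h_0\Psi_{ba}+h_1\Psi_{bb}.
\end{equation*}
Bosonic symmetry gives $\Psi_{ab}=\Psi_{ba}$, so the induction hypothesis yields
$\|Y_a-X_b\|\le\sqrt\Lambda\,(\|X\|+\|Y\|)$. On the other hand, $X$ and $Y$ are symmetric, and $h$ changes the
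populations by at most $k-1$. Equation (\ref{hyp}) thus gives $\|X_b\|^2\le\frac{1-s}2\|X\|^2$ and
$\|Y_a\|^2\ge\frac{1+s}2\|Y\|^2$. Together,
\begin{equation*}
  \sqrt{1+s}\,\|Y\|\le\sqrt{1-s}\,\|X\|+\sqrt{2\Lambda}\,(\|X\|+\|Y\|).
\end{equation*}
Since $\sqrt{2\Lambda}\le s/4$, $\sqrt{1+s}\ge1+s/4$ and $\sqrt{1-s}\le1-s/2$, we conclude that
\begin{equation}\label{ratio}
  \|h\Psi_b\|\le\left(1-\frac s4\right)\|h\Psi_a\| .
\end{equation}

Now, the coefficient of $e^{i(q+1/2)\varphi_1}$ in $f\Psi$ is $f_q\Psi_a+f_{q+1}\Psi_b$. For $q\ge1$ this
harmonic lies outside the two modes. Let $W^2=\sum_{q\ge1}\|f_q\Psi_a\|^2$, which is finite. The triangle
inequality, Eq.~(\ref{leak}), and Eq.~(\ref{ratio}) with $h=f_{q+1}$ give
\begin{equation*}
  W\le\sqrt{\frac kn}\,\|f\Psi\|+\left(1-\frac s4\right)W .
\end{equation*}
Hence $\sum_{q\ge1}\|f_q\Psi\|^2\le2W^2\le\frac12\Lambda\|f\Psi\|^2$. The same argument applied to $f^*$, for
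which $\|f^*\Psi\|=\|f\Psi\|$, bounds the terms with $q\le-1$. This proves Eq.~(\ref{infl}).

Two consequences follow. For real $f$, only the harmonics $f_{\pm1}$ contribute to
$S=-n\int f\,\partial_1|\Psi|^2$, so
\begin{equation}\label{one}
  |S(f,\Psi)|\le2n\sqrt\Lambda\,\|f\Psi\|\,\|\Psi\|=\frac{16\sqrt{nk}}s\,\|f\Psi\|\,\|\Psi\| .
\end{equation}
Moreover, $f$ cannot be small on $\Psi$ and arbitrarily large on another state. For every normalized two-mode
state $\Phi$,
\begin{equation}\label{remez}
  \|f\Phi\|\,\|\Psi\|\le\Omega\,\|f\Psi\|,\qquad\Omega=2^k\left(\frac{en}k\right)^{2k}.
\end{equation}

To derive Eq.~(\ref{remez}), let $E_i$ denote the uniform average over $\varphi_i$. For a set $B$ of atoms, put
$D_B=\prod_{i\in B}(1-E_i)$, $\rho_B=\prod_{i\in B}E_i|\Psi|^2$ and $|h|_B^2=\int|h|^2\rho_B$. Iterating
Eq.~(\ref{infl}) gives $|D_Bf|_B\le\|f\Psi\|$, as $\Lambda\le1$. A combination of two modes has density at most
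twice its mean, so $\rho_A\le2^{|B\setminus A|}\rho_B$ for $A\subset B$. We now use the Hoeffding decomposition
\cite{hoeff1},
\begin{equation*}
  f=\sum_{|A|\le k}f^A,\qquad f^A=\sum_{B\supset A,\ |B|\le k}(-1)^{|B\setminus A|}D_Bf ,
\end{equation*}
in which $f^A$ depends only on the atoms in $A$. There are at most $(en/k)^k$ sets of size at most $k$, so
\begin{equation*}
  \|f^A\|_{L^2}\,\|\Psi\|=|f^A|_A\le2^{k/2}(en/k)^k\,\|f\Psi\| .
\end{equation*}
Finally, $\|f^A\Phi\|\le2^{k/2}\|f^A\|_{L^2}$, and the sum over $A$ gives Eq.~(\ref{remez}).

We can now drop the assumption on the populations, keeping the first two conditions in Eq.~(\ref{hyp}). Write a
normalized state as $\Psi=\Psi_++\Psi_-+\Psi_0$, where $\Psi_\pm$ is its part with
$\pm J_z\ge\frac{sn}2+k$. Let $\eta=\|\Psi_0\|$. We claim that
\begin{equation}\label{two}
  |S(f,\Psi)|\le\left(\frac{33\sqrt{nk}}s+4n^2\Omega\,\eta\right)\|f\Psi\| .
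\end{equation}
For $\eta>1/(4n\Omega)$ this follows from $\Gamma_k(n)\le n$, so assume $\eta\le1/(4n\Omega)$. Both $\Psi_+$
and $\Psi_-$ satisfy Eq.~(\ref{hyp}) or its mirror image. Their values of $J_z$ differ by more than $2k$, so
neither $f$ nor $f^2$ connects them. Equations (\ref{one}) and (\ref{remez}) therefore hold for
$\Psi_1=\Psi_++\Psi_-$ as well. Let $\mathcal N=\max_\Phi\|f\Phi\|$. Then
\begin{equation*}
  (1-\eta)\,\mathcal N\le\Omega\|f\Psi_1\|\le\Omega\left(\|f\Psi\|+\eta\,\mathcal N\right),
\end{equation*}
which gives $\mathcal N\le2\Omega\|f\Psi\|$ and $\|f\Psi_1\|\le2\|f\Psi\|$. The matrix elements of
$[\hat J_z,f]$ between normalized two-mode states are at most $n\mathcal N$, so
$|S(f,\Psi)-S(f,\Psi_1)|\le2\eta n\mathcal N\le\|f\Psi\|$. Applying Eq.~(\ref{one}) to $\Psi_1$ proves
Eq.~(\ref{two}).

{\it Bound for arbitrary states}.
Equation (\ref{two}) is useful when the fringe visibility is appreciably below one. When the visibility is
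high, we instead magnify the dark fringe and obtain a problem of the same type with fewer atoms. The
operations below are only a way of analyzing the distribution of positions, and the experiment itself is
unchanged.

Consider a normalized state of $n$ atoms and let $d(\varphi)=\cos^2\frac\varphi2+\frac14\sin^2\frac\varphi2$.
Each atom is {\it kept} with probability $w(\varphi)=1/(16d^2)\le1$. Otherwise we condition on its position.
For the kept atoms we change the coordinate according to $\tan\frac{\varphi'}2=\frac12\tan\frac\varphi2$, so
that $d\varphi'/d\varphi=1/(2d)$. Multiplication by $\sqrt w$, followed by this unitary change of variable, is
a contraction $Z$. Direct substitution shows that
\begin{equation}\label{zoom}
  Z|+\rangle=\frac1{\sqrt8}|+\rangle',\qquad Z|-\rangle=\frac1{\sqrt2}|-\rangle' .
\end{equation}
For every outcome, the $n'$ kept atoms are thus again in a symmetric two-mode state, and $f$ is an observable of
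order $k$ of their new coordinates. Let $S'$ be its slope in the normalized conditional state. In the
contribution of atom $i$, the two alternatives for every other atom sum to one. The average over outcomes is
therefore
\begin{equation*}
  \overline{S'}=-2\,\mathrm{Re}\sum_i\langle Z_if\Psi|\partial_i'Z_i\Psi\rangle .
\end{equation*}
On the two modes, $\partial$ is an antisymmetric matrix of norm $\frac12$ in the basis $|\pm\rangle$. By
Eq.~(\ref{zoom}), $PZ^\dagger\partial'ZP=\frac14\partial P$. The parts $P_if\Psi$ hence contribute exactly
$S/4$. The parts $Q_if\Psi$ contribute at most $\sum_i\|Q_if\Psi\|\le\sqrt{nk}\,\|f\Psi\|$, by
Eq.~(\ref{leak}). The conditional values of $\langle f^2\rangle$ average to $\|f\Psi\|^2$, so
Eq.~(\ref{gamma}) and the Cauchy-Schwarz inequality give
\begin{equation}\label{step}
  |S(f,\Psi)|\le4\left[\Big(\overline{\Gamma_k^2(n')}\Big)^{1/2}+\sqrt{nk}\right]\|f\Psi\| .
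\end{equation}
At full visibility one atom in eight is kept, while the slope drops by a factor of four. This is the origin of
the exponent in $\Gamma_k\propto N^{2/3}$, since $8^{2/3}=4$.

It remains to decide which of Eqs.~(\ref{two}) and (\ref{step}) to use. Let $L=N/k$ exceed a large absolute
constant $L_0$, and set
\begin{equation*}
  \delta=L^{-1/4},\qquad s=\tfrac12\sqrt\delta,\qquad \ell=\lceil\delta N\rceil,\qquad n=N-\ell .
\end{equation*}
For large $L_0$ we have $s^4\ge2^{11}k/n$ and $k\le sn/4$. We condition on the positions of $\ell$ atoms. All
atoms contribute equally to Eq.~(\ref{sens}), so $S$ is $N/n$ times the average slope of the remaining $n$
atoms. From the $\ell$ positions we compute the complex visibility $z=\frac2\ell\sum_je^{i\varphi_j}$. If
$|z|\le1-2\delta$, we apply Eq.~(\ref{two}). Otherwise we place the origin of $\varphi$ at $\arg z$ and apply
Eq.~(\ref{step}). This choice can fail in two ways:
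\begin{itemize}
\item[(i)] $|z|\le1-2\delta$, but a measurement on the remaining atoms gives $|J_z|<\frac{sn}2+k$;
\item[(ii)] $|z|>1-2\delta$, but more than $(1+6\delta)n/8$ atoms are kept.
\end{itemize}

To bound these probabilities we use the post-selection argument of Ref.~\cite{ckr}. The projector onto the
symmetric subspace is $(N+1)$ times the uniform average of $(|v\rangle\langle v|)^{\otimes N}$ over one-atom
states $v$. The probability of any event is therefore at most $N+1$ times its largest value in a product state
$v^{\otimes N}$.

In such a state, let $\zeta=2\langle e^{i\varphi}\rangle_v$, so that
$|\zeta|^2+\langle\sigma_z\rangle_v^2=1$. Hoeffding's inequality \cite{hoeff2} gives $|z-\zeta|\le\delta$,
except with probability $4e^{-\ell\delta^2/16}$. Assume that this holds. In case (i), $|\zeta|\le1-\delta$.
Hence $|\langle\hat J_z\rangle|\ge sn$ for the remaining atoms, and a fluctuation of at least $sn/4$ is needed.
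In case (ii), the population of $|-\rangle$ is $\frac12[1-\mathrm{Re}(\zeta e^{-i\arg z})]\le\frac32\delta$. By
Eq.~(\ref{zoom}), each atom is then kept independently with probability at most $(1+\frac92\delta)/8$. A second
use of Hoeffding's inequality bounds both cases. For an arbitrary input state, each failure thus has
probability at most
\begin{equation}\label{fail}
  p=C(N+1)e^{-cN\delta^3}=C(N+1)e^{-ckL^{1/4}} .
\end{equation}
Since $N\le(eL)^k$ and $\Omega\le(2e^2L^2)^k$, we have $N^2\Omega\sqrt p\le1$ for large $L_0$, uniformly in $k$.

The probability of (i) is the average of $\eta^2$ restricted to the outcomes with $|z|\le1-2\delta$. In case
(ii) we use $\Gamma_k(n')\le N$. Averaging Eqs.~(\ref{two}) and (\ref{step}) over the $\ell$ positions with the
Cauchy-Schwarz inequality, we obtain
\begin{equation}\label{rec}
  \Gamma_k(N)\le\frac Nn\left[4\max_{n'\le(1+6\delta)N/8}\Gamma_k(n')+CkL^{5/8}\right].
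\end{equation}
The last term collects $\sqrt{Nk}/s=2kL^{5/8}$, $\sqrt{Nk}$ and the contributions of the failures.

Let $y_j$ be the largest value of $\Gamma_k(N)/(k^{1/3}N^{2/3})$ for $1\le N\le4^jL_0k$. The bound
$\Gamma_k(N)\le N$ gives $y_0\le L_0^{1/3}$. In Eq.~(\ref{rec}) we have $n'\le N/4$ and $N/n=1+O(\delta)$.
Dividing by $k^{1/3}N^{2/3}=kL^{2/3}$, we find
\begin{equation*}
  y_{j+1}\le\left(1+C\,4^{-j/4}\right)y_j+C\,4^{-j/24}.
\end{equation*}
Both corrections are summable, so $y_j$ is bounded independently of $j$ and $k$. We arrive at our second
result: for every two-mode state and every observable of order $k$,
\begin{equation}\label{upper}
  \Delta^2\theta\ge\frac c{m\,N^{4/3}k^{2/3}} .
\end{equation}
Together with Eq.~(\ref{lower}), this proves Eq.~(\ref{main}).

{\it Conclusions}.
The optimal variance of a phase inferred from the $k$-th order correlation function of two interfering clouds
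is $1/(mN^{4/3}k^{2/3})$, up to absolute constants. Equivalently, to reach
$\Delta^2\theta\sim1/(mN^\alpha)$ with $\frac43\le\alpha\le2$, an order $k\sim N^{3\alpha/2-2}$ is both necessary
and sufficient. The scaling found in Ref.~\cite{chps} for the density is thus optimal among all states and all
fixed orders. The order $\sqrt N$, proposed in Ref.~\cite{cps} as the threshold for beating the shot noise, in
fact allows $\Delta\theta\sim N^{-5/6}/\sqrt m$. Heisenberg scaling requires an order proportional to $N$. At
every order the optimal scaling is reached with a polynomial in the single coordinate $\Theta$, so no
$k$-dimensional function has to be calibrated.

The constants in Eq.~(\ref{main}) have not been optimized, and the result does not quantify the gain between
two small orders such as $k=1$ and $k=2$. The protocol is local in $\theta$ and assumes that the state
(\ref{state}) can be prepared and detected ideally. If a fixed fraction of the atoms is lost, every scheme
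eventually returns to shot-noise scaling \cite{loss}. The bound (\ref{upper}) remains valid when atoms are
missed or their positions are blurred, independently of each other and of $\theta$, because averaging over such
errors preserves the order and the mean of $f$ and does not increase its variance.

\begin{thebibliography}{20}
\bibitem{shin} Y. Shin {\it et al.}, Phys. Rev. Lett. {\bf 92}, 050405 (2004).
\bibitem{rmp} L. Pezz\`e, A. Smerzi, M. K. Oberthaler, R. Schmied and P. Treutlein,
  Rev. Mod. Phys. {\bf 90}, 035005 (2018).
\bibitem{cps} J. Chwede\'nczuk, F. Piazza and A. Smerzi, Phys. Rev. A {\bf 82}, 051601(R) (2010);
  arXiv:1007.0703.
\bibitem{cps2} J. Chwede\'nczuk, F. Piazza and A. Smerzi, New J. Phys. {\bf 13}, 065023 (2011);
  arXiv:1012.3593.
\bibitem{chps} J. Chwede\'nczuk, P. Hyllus, F. Piazza and A. Smerzi, New J. Phys. {\bf 14}, 093001 (2012);
  arXiv:1108.2785.
\bibitem{gsp} M. Gessner, A. Smerzi and L. Pezz\`e, Phys. Rev. Lett. {\bf 122}, 090503 (2019).
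\bibitem{rank} J. Guo, M. Gessner and Q. He, arXiv:2612.26613.
\bibitem{shadow} L. Ion and M. Gessner, arXiv:2610.35632.
\bibitem{nota_env} We assume that the initial wave-packets are supported on intervals shorter than the
  separation of the wells. The Fourier transform of $|\tilde\psi|^2$ then vanishes at all nonzero multiples of
  $\kappa$, so $\sum_j|\tilde\psi(x+2\pi j/\kappa)|^2$ is constant. Given the $\varphi_i$, the fringe indices of
  the atoms are independent of each other, of the state and of $\theta$. Averaging an observable over them
  preserves its order and its mean, and does not increase its variance.
\bibitem{cat} J. Huang, X. Qin, H. Zhong, Y. Ke and C. Lee, Sci. Rep. {\bf 5}, 17894 (2015).
\bibitem{hoeff1} W. Hoeffding, Ann. Math. Stat. {\bf 19}, 293 (1948); B. Efron and C. Stein,
  Ann. Stat. {\bf 9}, 586 (1981).
\bibitem{ckr} M. Christandl, R. K\"onig and R. Renner, Phys. Rev. Lett. {\bf 102}, 020504 (2009).
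\bibitem{hoeff2} W. Hoeffding, J. Am. Stat. Assoc. {\bf 58}, 13 (1963). The mean of $\ell$ independent
  variables, each confined to an interval of length $a$, deviates from its expectation by at least $x$ with
  probability at most $2e^{-2\ell x^2/a^2}$.
\bibitem{loss} B. M. Escher, R. L. de Matos Filho and L. Davidovich, Nature Phys. {\bf 7}, 406 (2011);
  R. Demkowicz-Dobrza\'nski, J. Ko\l ody\'nski and M. Gu\c t\u a, Nature Commun. {\bf 3}, 1063 (2012).
\end{thebibliography}

\end{document}
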